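\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{calc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PDE}{\textsc{PDE}}

\title{One Gadget for the Hardness of Extending\\ Biconnected Straight-Line Planar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Partial Drawing Extensibility} problem (\PDE), a subgraph $H$ of a planar graph $G$ comes with a straight-line planar drawing $\Gamma_H$, and one must decide whether the rest of $G$ can be added with straight edges and no crossings. Andreola et al.\ [arXiv:2607.25756] showed that \PDE{} is NP-hard even if $G$ is subcubic, $H$ is biconnected, the faces of $\Gamma_H$ have bounded size, and only paths of length~$2$ are missing. We give a simpler proof of this theorem, with all of its restrictions. Variables and clauses become adjacent convex faces of a cubic graph, so no wires are needed. All these faces receive the same gadget, up to the position of one point, and the gadget is correct because triangles are convex.
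\end{abstract}

\section{Introduction}

Every planar graph can be drawn with straight edges and no crossings~\cite{Fary}, but this may become impossible once part of the drawing is prescribed. If edges may be curves, extensibility can be tested in linear time~\cite{PEP}. For straight edges there are positive results under convexity assumptions, starting with Tutte's theorem~\cite{Tutte} and including a linear-time test for convex drawings of biconnected subgraphs of embedded graphs~\cite{MNR}. One can also decide in polynomial time whether given chords of a simple polygon can be drawn inside it with one bend each~\cite{OneBend}. In general, however, \textsc{Partial Drawing Extensibility} (\PDE) is NP-hard, as shown by Patrignani~\cite{Patrignani}, and a variant for polygonal regions is $\exists\mathbb{R}$-complete~\cite{LMM}.

The predrawn graph in Patrignani's reduction has many components. Andreola et al.~\cite{Source} recently proved hardness for subcubic instances in which the predrawn graph is biconnected, its faces have bounded size, and only paths of length~$2$ are missing. Theirs is the only earlier proof of this statement that we know of. It starts from a rectilinear layout of a monotone planar formula and uses three kinds of gadgets: variables made of synchronized structures with eight paths each, chains of transmission boxes, and clauses with five paths. Two further modifications then remove the vertices of degree four and break up the outer face.

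\paragraph{Our Contributions.}
We reprove the hardness theorem of~\cite{Source} with two simplifications. First, we do not draw the incidence graph of the formula. We draw the \emph{dual} of a bounded-degree triangulation containing it. Each variable then shares a side with each of its clauses, and the drawing is cubic and has bounded faces from the start. This removes the transmission gadgets and both final modifications. Second, one gadget, which fits into any convex face, serves for both variables and clauses. The resulting instance has just one missing path for each vertex and each edge of the incidence graph.

From~\cite{Source} we take the ideas of storing a bit in the choice of the face hosting a path, of using obstacles to make a path enclose a point, and of letting such paths push an auxiliary one. We use none of the results of that paper. Besides textbook facts on planar graphs, we rely only on the hardness of \textsc{Planar 3-SAT} and on Tutte's theorem.

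\section{Preliminaries}

All graphs are simple, and all triangles and polygons are closed regions. The \emph{size} of a face of a biconnected plane graph is the length of its bounding cycle.

\paragraph{Partial drawing extensibility.}
An instance $\langle G,H,\Gamma_H\rangle$ of \PDE{} consists of a planar graph $G$, a subgraph $H$, and a straight-line planar drawing $\Gamma_H$ of $H$ with rational coordinates. The question is whether it has an \emph{extension}, that is, a straight-line planar drawing of $G$ that agrees with $\Gamma_H$ on $H$. As in~\cite{Source}, the instance is \emph{P$_2$-pendant} if $H$ is biconnected and $G$ arises from $H$ by adding \emph{$2$-paths} (paths of length~$2$), each with both ends in $H$ and with a new middle vertex of its own. We call that vertex the \emph{bend} of the path.

\paragraph{Planar satisfiability.}
The \emph{incidence graph} of a CNF formula joins each clause to its variables. An edge is \emph{positive} or \emph{negative} according to the sign of its literal. We use the following standard form of \textsc{Planar 3-SAT}.

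\begin{theorem}[Lichtenstein~\cite{Lichtenstein}; Dahlhaus et al.~\cite{Dahlhaus}]\label{th:sat}
Satisfiability is NP-hard for CNF formulas with a planar incidence graph in which every clause has two or three literals, on distinct variables, and every variable has exactly two positive occurrences and one negative occurrence.
\end{theorem}

\paragraph{Convex drawings.}
The layout is supplied by the following classical result.

\begin{theorem}[Tutte~\cite{Tutte}]\label{th:tutte}
Let the outer cycle of a $3$-connected plane graph be drawn as a strictly convex polygon. There is a unique placement of the other vertices in which each is the barycenter of its neighbors. It gives a straight-line planar drawing whose internal faces are strictly convex polygons.
\end{theorem}

With the outer vertices at the points $(i,i^2)$, this placement solves a linear system with small integer coefficients. Hence it is rational and can be computed in polynomial time.

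\section{Hardness of Biconnected \PDE}

This section proves the following theorem, first established in~\cite[Sect.~3]{Source}.

\begin{theorem}\label{th:main}
\PDE{} is NP-hard on P$_2$-pendant instances $\langle G,H,\Gamma_H\rangle$ in which $G$ has maximum degree~$3$, $H$ is biconnected, and every face of $\Gamma_H$, including the outer one, has size at most~$42$.
\end{theorem}

Let $\varphi$ be a formula as in Theorem~\ref{th:sat} and let $I$ be its incidence graph. We first restate satisfiability in the style of the constraint graphs of Hearn and Demaine~\cite{HD}. A set of edges incident to a clause is \emph{admissible} if it omits at least one edge of that clause. A set of edges incident to a variable is \emph{admissible} unless it contains both the negative edge and a positive edge.

\begin{observation}\label{ob:assign}
The formula $\varphi$ is satisfiable if and only if every edge of $I$ can be given to one of its ends so that each vertex receives an admissible set.
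\end{observation}

\begin{proof}
Given a satisfying assignment, give an edge to its variable if its literal is true, and to its clause otherwise. Conversely, set a variable to false exactly if it receives its negative edge. Then every edge given to a variable has a true literal, and every clause has such an edge.
\end{proof}

Next, we turn the vertices of $I$ into convex faces.

\begin{lemma}\label{le:layout}
In polynomial time one can compute a straight-line planar drawing of a $3$-connected cubic graph $K$, with all faces of size at most $12$, in which the vertices of $I$ correspond to distinct strictly convex internal faces, and adjacent vertices of $I$ correspond to faces sharing a side.
\end{lemma}

\begin{proof}
If $I$ is disconnected, link its components in a chain by vertex-disjoint new edges. Embed the resulting graph, which has maximum degree at most $4$, and triangulate it in the following known way (see~\cite{BS}, and~\cite{KB} for related results). Inside each face, with boundary walk $v_1,\dots,v_k$, insert a new cycle $w_1,\dots,w_k$ and join each $w_i$ to $v_i$ and $v_{i+1}$, with indices modulo $k$. Triangulate the new cycle by the zigzag $w_2w_k,\ w_kw_3,\ w_3w_{k-1},\dots$ of $k-3$ chords.

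The result is a simple triangulation. The degrees of the old vertices have tripled, and the new vertices have degree at most $6$. Its dual $K$ is therefore cubic and $3$-connected, with faces of size at most $12$. Take the face dual to a new vertex as the outer face and apply Theorem~\ref{th:tutte}.
\end{proof}

The polygon corresponding to a vertex of $I$ is its \emph{cell}. We identify each edge $e$ of $I$ with the side shared by the cells of its ends. We obtain $H$ and $\Gamma_H$ from $K$ by subdividing these sides and drawing paths called obstacles. We obtain $G$ from $H$ by adding $2$-paths called switches and separators.

\paragraph{Switches.}
For each edge $e$ of $I$, subdivide the side $e$ into nine equal parts. When working in one of its two cells, we call the new vertices $e_1,\dots,e_8$, in counterclockwise order around that cell. Thus the vertex $e_i$ of one cell is the vertex $e_{9-i}$ of the other. Add one $2$-path with ends $e_2$ and $e_7$, the \emph{switch} of $e$, and call the segment $e_2e_7$ the \emph{port} of $e$. Both are common to the two cells. Drawing the switch in a cell will mean giving $e$ to the corresponding vertex of $I$.

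\paragraph{Cell-gadget.}
Fix a cell $Q$; see Fig.~\ref{fig:cell}. Name its subdivided sides $a,b,c$ in counterclockwise order, choosing $c$ to be the negative edge if $Q$ belongs to a variable. For a clause with two literals, name them $a,c$ and ignore every mention of $b$ below. Call $Q$ \emph{ternary} if it belongs to a clause with three literals. The maximal admissible sets are then
\begin{equation}\label{eq:adm}
\{a,b\},\ \{a,c\},\ \{b,c\}\quad\text{if $Q$ is ternary,}
\qquad\qquad
\{a,b\},\ \{c\}\quad\text{otherwise.}
\end{equation}

Add a $2$-path $\sigma$ with ends $s=a_1$ and $t=c_1$, the \emph{separator} of $Q$. The chord $st$ passes through the interior of $Q$, with the ports of $a$ and $b$ strictly on one side and the port of $c$ strictly on the other. Choose affine coordinates for $Q$ in which $s=(-2,0)$, $t=(2,0)$, and the positive $y$-axis passes through $c_2$. Scale this axis so that the least value of $|y|$ at an endpoint of a port of $Q$ is $6$. Then the ports of $a$ and $b$ lie in $y\le-6$, the port of $c$ lies in $y\ge6$, and the segment from the origin to $z=(0,2)$ lies in the interior of $Q$. By convexity, the following three \emph{tips} also lie in the interior:
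\[
p_a=(-1,1),\qquad p_b=(1,1),\qquad
p_c=\begin{cases}
(0,1),\text{ the midpoint of }p_ap_b, & \text{if $Q$ is ternary,}\\
(0,0),\text{ the midpoint of }st, & \text{otherwise.}
\end{cases}
\]

For $e\in\{a,b,c\}$, let $T_e$ be the triangle $e_2p_ee_7$. It meets the boundary of $Q$ only in the port of $e$. Let $m_e$ and $m'_e$ be the midpoints of $e_2p_e$ and $e_7p_e$. Add to $H$ and $\Gamma_H$ the path $O_e=(e_3,m_e,m'_e,e_4)$, the \emph{obstacle} of $e$ in $Q$. Together with the segment $e_3e_4$, it bounds a trapezoid contained in $T_e$. The tips and the triangles are not part of the graph. This completes the construction.

\begin{figure}[tb]
\centering
\newcommand{\spike}[3]{%
  \coordinate (U) at (#1); \coordinate (V) at (#2); \coordinate (P) at (#3);
  \fill[black!15] (U)--(P)--(V)--cycle;
  \draw[thick] ($(U)!.2!(V)$)--($(U)!.5!(P)$)--($(V)!.5!(P)$)--($(U)!.4!(V)$);
  \fill (U) circle (2.5pt); \fill (V) circle (2.5pt);
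  \draw[fill=white] (P) circle (2.5pt);}
\begin{tikzpicture}[scale=.7,font=\small]
\draw[dashed] (-4,0)--(4,0)--(0,1.2)--cycle;
\spike{-3.3,-1.4}{-2.3,-3.4}{-2,.6}
\spike{-.5,-4}{2,-4}{2,.6}
\spike{3,2}{2,4}{0,.6}
\draw[thick] (-4.25,.5)--(-2,-4)--(3,-4)--(4.25,-.5)--(1.75,4.5)--(-2.5,4.5)--cycle;
\fill (-4,0) circle (2.5pt); \fill (4,0) circle (2.5pt);
\node[left] at (-4,0) {$s$}; \node[right] at (4,0) {$t$};
\node[above] at (0,1.2) {$z$};
\node[above] at (-2,.6) {$p_a$}; \node[above right] at (2,.5) {$p_b$};
\node[left] at (0,.55) {$p_c$};
\node[left] at (-3.3,-1.4) {$a_2$}; \node[left] at (-2.3,-3.4) {$a_7$};
\node[below] at (-.5,-4) {$b_2$}; \node[below] at (2,-4) {$b_7$};
\node[right] at (3,2) {$c_2$}; \node[right] at (2,4) {$c_7$};
\end{tikzpicture}
\caption{A ternary cell (schematic). The shaded triangles $T_a,T_b,T_c$ contain the obstacles. In the other cells, $p_c$ is the midpoint of $st$.}
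\label{fig:cell}
\end{figure}

\begin{observation}\label{ob:disjoint}
The obstacles of $Q$ avoid the strip $|y|\le2$, the triangles $T_a$ and $T_b$ are disjoint, and $T_e\cap O_f=\emptyset$ for distinct $e,f\in\{a,b,c\}$.
\end{observation}

\begin{proof}
The obstacles $O_a,O_b$ lie in $y\le-5/2$, while $T_c$ lies in $y\ge0$. The obstacle $O_c$ lies in $y\ge3$, while $T_a,T_b$ lie in $y\le1$. It remains to separate $T_a$ from $T_b$. Let $r$ be a corner of $Q$ below $st$ and between the ports of $a$ and $b$. The line through $r$ and $(0,1)$ passes strictly between $s$ and $t$, and $r$ is its only point on the boundary of $Q$ below $st$. So the port of $a$ and $p_a$ lie strictly to its left, and the port of $b$ and $p_b$ lie strictly to its right.
\end{proof}

The next two lemmata show that the gadget allows exactly the admissible sets.

\begin{lemma}\label{le:necessary}
In any extension, the set $S$ of edges whose switches are drawn in $Q$ is admissible.
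\end{lemma}

\begin{proof}
Let $e\in S$, let $w_e$ be the bend of its switch, and let $\Delta$ be the triangle $e_2w_ee_7$. The obstacle $O_e$ enters the interior of $\Delta$ at $e_3$, cannot cross the switch, and returns to the port only at $e_4$. Hence $m_e$ and $m'_e$ are interior to $\Delta$. The tip $p_e$ lies on the ray from $e_2$ through $m_e$, so it is on the same side of the line $e_2w_e$ as $\Delta$. The same holds for the line $e_7w_e$, by symmetry, and for the line $e_2e_7$, since $p_e\in Q$. Thus $p_e\in\Delta$.

The separator $\sigma$ is drawn in $Q$, the only face of $K$ incident to both sides $a$ and $c$. It cuts $Q$ into a \emph{lower part}, containing the ports of $a$ and $b$, and an \emph{upper part}, containing the port of $c$. It starts outside $\Delta$ and meets neither the switch nor the port of $e$, so it avoids $\Delta$. Therefore, for each $e\in S$, the tip $p_e$ is not on $\sigma$ and lies in the same part as the port of $e$.

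Suppose that $S$ is not admissible. By~\eqref{eq:adm}, it contains $c$ and at least one of $a,b$, so the lower part contains a tip with $y=1$. The bend $w$ of $\sigma$ thus lies above $st$, and the portion of the lower part in $y\ge0$, together with $\sigma$, is the triangle $D=swt$. Since $c\in S$, we have $p_c\notin D$. But $p_c$ is the midpoint of two points of $D$: of $s$ and $t$ if $Q$ is not ternary, and of $p_a$ and $p_b$ if $Q$ is ternary, because then $S=\{a,b,c\}$. This contradicts the convexity of $D$.
\end{proof}

\begin{lemma}\label{le:sufficient}
If $S$ is admissible for $Q$, then the separator of $Q$ and the switches of the edges in $S$ can be added to $\Gamma_H$ inside $Q$, with straight edges and no crossings.
\end{lemma}

\begin{proof}
We may assume that $S$ is one of the sets in~\eqref{eq:adm}. We first place the bend $w$ of $\sigma$ so that $\sigma$ avoids $T_e$ for all $e\in S$. For $e\in\{a,b\}$ it suffices that $p_e$ be interior to $D=swt$, because the portion of $T_e$ in $y\ge0$ is spanned by $p_e$ and a segment strictly between $s$ and $t$. Let $\varepsilon>0$ be sufficiently small.
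\begin{itemize}
\item If $S=\{a,b\}$, take $w=z+(0,\varepsilon)$. Then $p_a$ and $p_b$, the midpoints of $sz$ and $tz$, are interior to $D$.
\item If $S=\{c\}$, take $w=(0,-\varepsilon)$. Apart from its ends, $\sigma$ lies in $y<0$, so it avoids $T_c$.
\item If $Q$ is ternary and $S=\{e,c\}$ with $e\in\{a,b\}$, take $w=p_e+(0,\varepsilon)$. Then $p_e$ is interior to $D$. For $\varepsilon=0$, the path $\sigma$ lies in $y\le1$ and misses $p_c$, the only point of $T_c$ with $y\le1$. By compactness, it still avoids $T_c$ for small $\varepsilon>0$.
\end{itemize}
In each case, for $\varepsilon=0$ the bend is interior to $Q$ and $\sigma$ lies in the strip $|y|\le2$. So for small $\varepsilon$ the bend is interior to $Q$ and $\sigma$ avoids all obstacles, by Observation~\ref{ob:disjoint}.

Each $T_e$ with $e\in S$ is now disjoint from $\sigma$, from the obstacles other than $O_e$, and from the other triangles $T_f$ with $f\in S$. For the last claim, use Observation~\ref{ob:disjoint} for the pair $a,b$, and note that $\sigma$ separates any other pair. Place the bend of the switch of $e$ slightly beyond $p_e$, on the ray from the midpoint of the port through $p_e$. The switch then meets $T_e$ only in $e_2$ and $e_7$, so it avoids $O_e$. Since it can be kept arbitrarily close to $T_e$, no other crossing arises.
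\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}.}
In an extension, every switch is drawn in one of the two cells incident to its side. Giving each edge of $I$ to that cell shows, by Lemma~\ref{le:necessary} and Observation~\ref{ob:assign}, that $\varphi$ is satisfiable. Conversely, if $\varphi$ is satisfiable, distribute the edges as in Observation~\ref{ob:assign} and apply Lemma~\ref{le:sufficient} in every cell. The cells have disjoint interiors, so this gives an extension.

The reduction takes polynomial time by Lemma~\ref{le:layout}, since every vertex of $H$ not in $K$ is computed from the corners of one cell with a constant number of arithmetic operations and comparisons. It remains to check that the instance has the stated form.
\begin{itemize}
\item \emph{Planarity.} The obstacles of a cell are pairwise disjoint by Observation~\ref{ob:disjoint}, so $\Gamma_H$ is planar. The graph $G$ is planar whether or not $\varphi$ is satisfiable. Indeed, draw each separator along its chord $st$, and each switch as a curve in either of its cells, running closely along the port and around the obstacle.
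\item \emph{Biconnectivity.} The graph $H$ arises from a subdivision of $K$ by attaching paths with two distinct ends. Hence it is biconnected, and the instance is P$_2$-pendant.
\item \emph{Degrees.} The vertices of $K$ keep degree $3$. Each subdivision vertex gains at most one edge: $e_2,e_7$ from the switch, $e_3,e_4$ from one obstacle, $e_5,e_6$ from the obstacle in the other cell, and $e_1$ and $e_8$ possibly from the separator of one cell and of the other, respectively.
\item \emph{Faces.} The faces of $K$ that are not cells, including the outer face, are unchanged. Every other face of $\Gamma_H$ lies in a cell, and a cell contains at most $12+3(8+2)=42$ vertices of $H$.\hfill$\square$
\end{itemize}

\section{Conclusions and Open Questions}

We have derived the hardness theorem of Andreola et al.\ from a single gadget placed in the faces of a convex drawing. The instance has a number of vertices linear in the size of the planar formula. Its coordinates have polynomially many bits; we have not tried to place it on a small grid.

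As in~\cite{Source}, the hardness comes from choosing a face for each path. The reduction therefore does not address the question, raised there, of the complexity of \PDE{} when $H$ is biconnected and the embedding of $G$ is prescribed. We have also not optimized the constant $42$. What is the smallest face size for which P$_2$-pendant instances remain NP-hard?

\end{document}
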